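\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\title[Counting value sets and moments]
{Counting value sets and moments over finite fields of fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every fixed characteristic, it is $\sP$-complete to count
the values of a densely given polynomial over a finite field. The same holds
for the moments of a densely given plane curve. Both reductions are
deterministic.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^m$ with $p$ prime, and let $V_f=f(\fq)$ be the \emph{value set} of a
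polynomial $f\in\fq[x]$ of degree $d$. When $q$ is large in terms of $d$, the
asymptotic size of $V_f$ is known from the work of Birch and Swinnerton-Dyer
\cite{BS} and Cohen \cite{Co}. We are concerned with computing $|V_f|$
exactly. The polynomial is given \emph{densely}, that is, by the list of all
its coefficients, so the input has size about $d\log q$.

Two neighbouring problems are easy in this model. Kayal \cite{Ka} decides in
polynomial time whether $|V_f|=q$. For fixed $p$, Lauder and Wan \cite{LW}
count in polynomial time the rational points on a hypersurface of fixed
dimension. Using the latter algorithm, Cheng, Hill and Wan \cite{CHW} computed
$|V_f|$ in time $(pmd)^{O(d)}$, which is polynomial when $p$ and $d$ are both
fixed. They also proved that the problem is $\sP$-hard for sparse polynomials
and for straight-line programs; for earlier hardness results on sparse curves,
see \cite{GKS}. In those models the degree can be exponential in the size of
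the input. Cheng, Hill and Wan asked whether the dense problem can be solved in
time $(d\log q)^{O(1)}$, or whether it too is hard. The most favourable case
for such an algorithm is that of fixed $p$, where $p$-adic point counting is
available. In Section~\ref{values} we show that the problem is $\sP$-complete
already in this case, for every $p$ (Theorem~\ref{main}).

The number $|V_f|$ counts the nonempty fibres of a map from a curve to the
line. The sizes of the fibres over extension fields are measured by the
\emph{moments}
\[
 M_k(F)=|\{(x,z)\in\fq\times\F_{q^k} : F(x,z)=0\}|,\qquad F\in\fq[x,z].
\]
These are the simplest of the point counts that define Wan's partial and moment
zeta functions \cite{W1,FW}; see \cite{W2} for the related algorithmic
questions. For fixed $p$, the first moment is computable in polynomial time by
\cite{LW}. In Section~\ref{moments} we show that computing $M_k(F)$ is
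$\sP$-complete when $k$ is part of the input, even in unary
(Theorem~\ref{moment}).

\section{Value sets of dense polynomials}\label{values}

Throughout the paper $p$ is a fixed prime, and a finite field is specified by
an irreducible polynomial over $\F_p$. The following tasks can then be done
deterministically, in time polynomial in the degrees of the fields and
polynomials involved: constructing a field of given degree \cite{Sh}, finding
the roots of a polynomial \cite{Be}, and finding a normal basis of an extension
\cite{Le}.

\begin{theorem}\label{main}
Fix a prime $p$. The problem of computing $|V_f|$, given a field $\fq$ of
characteristic $p$ and a dense polynomial $f\in\fq[x]$, is $\sP$-complete under
deterministic polynomial time reductions. This remains true if $f$ is required
to be a power of an additive polynomial.
\end{theorem}

The problem is in $\sP$, because $y\in V_f$ if and only if
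$\gcd(f-y,x^q-x)\ne1$, and this can be tested in polynomial time. For hardness
we start from the problem of computing the number $\kappa_t(\Gamma)$ of cliques
with $t$ vertices in a graph $\Gamma$, where $\Gamma$ and $t$ are the input.
Perfect matchings of a bipartite graph are cliques of a prescribed size in the
disjointness graph of its edges, so this problem is $\sP$-hard by Valiant's
theorem on the permanent \cite{Va}. We shall recover $\kappa_t(\Gamma)$ from
the size of a single value set.

We first express $|V_f|$, for suitable $f$, through the weight enumerator of a
code that is invariant under a twisted cyclic shift. This is the character sum
computation behind the MacWilliams identity \cite{Ma}. We then build such a
code in which the words of one particular weight correspond to cliques. The
device of encoding a graph by differences in a cyclic group was used by
Codenotti, Gerace and Vigna \cite{CGV} for circulant graphs. Since we obtain
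only one value of the weight enumerator, we must also control the weights of
all the other words.

Put $Q=p^2$ and let $\omega$ generate $\F_Q^*$. Let $s>1$ be a power of $Q-1$
and put $r=s(Q-1)$. A binomial $x^s-\omega$ with $\omega$ primitive is
irreducible over $\F_Q$ provided that every prime factor of $s$ divides $Q-1$,
and that $4\mid Q-1$ if $4\mid s$ \cite[Theorem 3.75]{LN}. Both conditions hold
here. Let $\zeta$ be a root of $x^s-\omega$ and put $K=\F_Q(\zeta)$. The element
$\zeta$ has order $r$, since $\zeta^s$ has order $Q-1$ and every prime factor
of $s$ divides $Q-1$.

For $z=\sum_{i=0}^{s-1}z_i\zeta^i\in K$ with $z_i\in\F_Q$, let
$\supp z=\{i:z_i\neq0\}$, regarded as a subset of $\Z/s\Z$. Multiplication by
$\zeta$ translates supports by $1$. Given $P_1,\dots,P_4\in K$ with $P_1\ne0$,
define
\begin{equation}\label{weight}
 w(z)=|\supp(zP_1)\cup\dots\cup\supp(zP_4)|\qquad(z\in K).
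\end{equation}

\begin{lemma}\label{enumerator}
Let $\ell\ge4$, $R=Q^\ell-1$ and $q=Q^{s(\ell-1)}$. In time polynomial in $s$
and $R$ one can construct $\fq$ and an additive polynomial $L\in\fq[x]$ of
degree at most $Q^\ell$ such that $f=L^r$ satisfies
\begin{equation}\label{identity}
 q-1-r(|V_f|-1)=q\,(1-Q^{-\ell})^s\sum_{z\in K}(-R)^{-w(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Construct $\fq$, embed $K$ in it, and choose a basis $a_2,\dots,a_\ell$ of
$\fq$ over $K$. Put $a_1=-(P_2a_2+P_3a_3+P_4a_4)/P_1$. The solutions in
$K^\ell$ of $y_1a_1+\dots+y_\ell a_\ell=0$ are then exactly the vectors
\begin{equation}\label{relations}
 (zP_1,zP_2,zP_3,zP_4,0,\dots,0),\qquad z\in K.
\end{equation}
Let $A$ be the $\F_Q$-span of $a_1,\dots,a_\ell$, let $c\le\ell$ be its
dimension, and let $H$ be the orthogonal complement of $A$ for the form
$\Tr_{\fq/\F_Q}(xy)$. Write
\[
 \prod_{a\in A}(x-a)=\sum_{i=0}^{c}m_ix^{Q^i}.
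\]
This is an $\F_Q$-linear map of $\fq$ with kernel $A$. Its adjoint
$y\mapsto\sum_i(m_iy)^{Q^{-i}}$ therefore has image $H$. Substituting
$y=x^{Q^c}$, we see that
\[
 L(x)=\sum_{i=0}^{c}m_i^{Q^{-i}}x^{Q^{c-i}}
\]
has value set $H$. All these steps take time polynomial in $s$ and $R$.

The map $y\mapsto y^r$ on $\fq^*$ has kernel $\langle\zeta\rangle$. Hence
$|V_f|-1$ is the number of cosets of $\langle\zeta\rangle$ that meet $H$. Since
$\zeta^sH=H$ and $0\in H$, the left side of (\ref{identity}) equals
\begin{equation}\label{product}
 \sum_{y\in\fq}\ \prod_{i=0}^{s-1}\bigl(1-\mathbf 1_H(\zeta^iy)\bigr).
\end{equation}
Let $\psi$ be the canonical additive character of $\fq$. By orthogonality,
\[
 1-\mathbf 1_H(y)=Q^{-\ell}\sum_{u\in\F_Q^\ell}\gamma(u)\,
 \psi\bigl((u_1a_1+\dots+u_\ell a_\ell)y\bigr),
\]
where $\gamma(0)=R$ and $\gamma(u)=-1$ for $u\ne0$. Insert this in
(\ref{product}) and expand. The terms are indexed by the $s\times\ell$ matrices
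$(u_{ij})$ over $\F_Q$, or equivalently by the vectors
$(y_1,\dots,y_\ell)\in K^\ell$ with $y_j=\sum_iu_{ij}\zeta^i$. The sum over $y$
vanishes unless this vector has the form (\ref{relations}). In that case the
matrix has exactly $w(z)$ nonzero rows, and it contributes
$qQ^{-\ell s}R^{s-w(z)}(-1)^{w(z)}$. This gives (\ref{identity}).
\end{proof}

We now choose $s$ and $P_1,\dots,P_4$. Let $\Gamma$ have vertices $1,\dots,n$
and $e$ edges. We may assume that $4\le t\le n$. Put
\[
 h=72t^3+2te+n,\qquad \nu=1+2h+te,\qquad B=4\nu^4+1,\qquad U=B^4,
\]
and
\[
 b(i)=i+Bi^2+B^2i^3+B^3i^4\qquad(1\le i\le\nu).
\]
Then $0<b(i)<U$. For $g\le4$, the digits in base $B$ of
$b(i_1)+\dots+b(i_g)$ are the first four power sums of $i_1,\dots,i_g$. By
Newton's identities, for each $g\le4$,
\begin{equation}\label{sidon}
 b(i_1)+\dots+b(i_g)\ \text{ determines the multiset }\ \{i_1,\dots,i_g\}.
\end{equation}
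Put $\beta_i=2Ub(i)$, and let $s$ be the least power of $Q-1$ with
$s\ge8U^2$. A sum of at most four of the $b(i)$, or of at most four of the
$\beta_i$, is less than $s$. So (\ref{sidon}) also holds modulo $s$, both for
the $b(i)$ and for the $\beta_i$.

Partition $\{1,\dots,\nu\}$ into sets $I_1,I_2,I_3,I_4$ of sizes $1,h,h,te$.
Distribute the indices in $I_4$ among the edges of $\Gamma$, giving $t$ indices
to each edge. If $i$ belongs to the edge $\{u,v\}$ with $u<v$, put
$\delta_i=b(v)-b(u)$, so that $0<\delta_i<U$. Define
\[
 \pi_i=\begin{cases}
  \zeta^{\beta_i}& \text{if } i\notin I_4,\\
  \zeta^{\beta_i}(1-\zeta^{\delta_i})& \text{if } i\in I_4,
 \end{cases}
 \qquad\quad P_j=\sum_{i\in I_j}\pi_i\quad(1\le j\le4).
\]
The element $P_4$ encodes the graph, and the other three force $w(z)$ to be
large when $z$ has large support. The sets $S_i=\supp\pi_i$ are pairwise
disjoint. Their union $S$ has size $W=1+2h+2te$, and
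\begin{equation}\label{sizes}
 144t^3\le W\le3h .
\end{equation}
Let $D\subset\Z/s\Z$ consist of the differences $b(v)-b(u)$, where $(u,v)$ runs
over the ordered pairs of adjacent vertices. We call a subset of $\Z/s\Z$
\emph{complete} if the difference of any two of its distinct elements lies
in~$D$.

\begin{lemma}\label{complete}
The complete sets of size $t$ are the sets $x\pm b(C)$, where $x\in\Z/s\Z$ and
$C$ is a clique of size $t$ in $\Gamma$. There are $2s\,\kappa_t(\Gamma)$ of
them.
\end{lemma}

\begin{proof}
The sets $x\pm b(C)$ are clearly complete. Conversely, let $X$ be complete of
size $t$ and fix $x_0\in X$. Every other element of $X$ has the form
$x_0+b(v)-b(u)$ with $u\ne v$. Let $(u,v)$ and $(u',v')$ be the pairs belonging
to two such elements, and write the difference of these elements as
$b(v'')-b(u'')$. By (\ref{sidon}),
\[
 \{v,u',u''\}=\{v',u,v''\}
\]
as multisets. If $v\ne v'$, then $v=v''$, and it follows that $u'=u$. Thus any
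two of the pairs agree in one coordinate. This forces all of them to have the
same first coordinate, or all of them to have the same second coordinate. Hence
$X=x\pm b(C)$ for some $x$ and some set $C$ of $t$ vertices, and $C$ is a
clique by (\ref{sidon}).

By (\ref{sidon}) again, the differences of $X$ determine $C$. An equality
$x+b(C)=x'-b(C)$ would give, for each $v\in C$, some $v'\in C$ with
$b(v)+b(v')\equiv x'-x$. All the multisets $\{v,v'\}$ would then coincide,
which is impossible as $t>2$. An equality $x+b(C)=x'+b(C)$ with $x\ne x'$ would
give $t$ representations of a nonzero residue as $b(v)-b(v')$, which is also
impossible. So $X$ determines $C$, the sign and $x$.
\end{proof}

\begin{lemma}\label{weights}
Put $w_0=tW-t^2(t-1)$. Let $z\in K$ and $j=|\supp z|$.
\begin{itemize}
\item[(i)] If $j<t$, then $w(z)\le w_0-t$.
\item[(ii)] Among the elements $z$ with $j=t$, exactly
$2s(Q-1)\kappa_t(\Gamma)$ have $w(z)=w_0$. All the others have
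$w(z)\ge w_0+t$.
\item[(iii)] If $j>t$, then $w(z)\ge w_0+j/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X=\supp z$. The union in (\ref{weight}) lies in $X+S$, so $w(z)\le jW$.
This proves (i), because $W\ge t^2(t-1)+t$.

For a nonzero residue $\delta$, let $\mu(\delta)$ be the number of pairs
$(y,y')\in S^2$ with $y-y'\equiv\delta$. We claim that
\begin{equation}\label{overlap}
 \mu(\delta)=t\ \text{ if }\delta\in D,\qquad
 \mu(\delta)\le2\ \text{ otherwise}.
\end{equation}
Take two such pairs, one in $S_i\times S_{i'}$ and one in $S_l\times S_{l'}$.
Each element of $S_i$ is represented by an integer in $[\beta_i,\beta_i+U)$,
and these integers are less than $s/4$. It follows that
$|\beta_i+\beta_{l'}-\beta_l-\beta_{i'}|<2U$. As this number is a multiple of
$2U$, it is zero, and so $\{i,l'\}=\{l,i'\}$. If $i\ne i'$, then all pairs with
difference $\delta$ lie in $S_i\times S_{i'}$, and there are at most two of
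them. Otherwise each pair with difference $\delta$ lies within a single set
$S_l$. The second case occurs exactly when $\delta\in D$. Then $\delta$
determines an edge, and each of the $t$ indices of that edge gives one pair.
This proves (\ref{overlap}).

A residue that lies in exactly one of the translates $x+S$ with $x\in X$ is
counted by $w(z)$, since no cancellation can occur there. Using
$g\le2\binom g2$ for $g\ge2$, we obtain
\begin{equation}\label{lower}
 w(z)\ge jW-2\sum_{\{x,x'\}\subset X}\mu(x-x')\ge jW-tj(j-1),
\end{equation}
where the sum is over unordered pairs of distinct elements.

Now let $j=t$. If $X$ is not complete, then (\ref{overlap}) and (\ref{lower})
give $w(z)\ge w_0+2(t-2)\ge w_0+t$. If $X$ is complete, then by
Lemma~\ref{complete}
\[
 z=\zeta^x\sum_{v\in C}\lambda_v\zeta^{\pm b(v)},\qquad\lambda_v\in\F_Q^*,
\]
for a clique $C$ and a fixed choice of sign. The sets $X+S_i$ are then pairwise
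disjoint, because the $\beta_i$ are at distance at least $2U$ from one another
modulo $s$. Hence $w(z)=\sum_i|\supp(z\pi_i)|$. The $i$th term equals $t|S_i|$
unless $i$ belongs to an edge $\{u,v\}\subset C$. For such an index, $X$ and
$X+\delta_i$ have exactly one common point, and the corresponding coefficient
of $z\pi_i$ is a nonzero multiple of $\lambda_u-\lambda_v$. The term is then
$2t-2$ if $\lambda_u=\lambda_v$, and $2t-1$ otherwise. Therefore
\[
 w(z)=w_0+t\,|\{\{u,v\}\subset C:\lambda_u\ne\lambda_v\}|.
\]
For each complete $X$ there are $Q-1$ choices with all $\lambda_v$ equal.
Together with Lemma~\ref{complete}, this proves (ii).

If $t<j<12t$, then $W\ge tj^2$ by (\ref{sizes}), and (\ref{lower}) gives
$w(z)\ge tW+j$. This proves (iii) in that range.

Finally let $j\ge12t$. As $P_1$ is a power of $\zeta$, we have $w(z)\ge j$. It
is therefore enough to show that $w(z)\ge2tW$, since the average of these two
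bounds exceeds $w_0+j/2$. Suppose that $w(z)<2tW$. For $a\in\{2,3\}$, call
$x\in X$ \emph{$a$-good} if there are at least $h/2$ indices $i\in I_a$ such
that
\begin{equation}\label{step}
 x+\beta_i-\beta_{i'}\in X\quad\text{for some } i'\in I_a\setminus\{i\}.
\end{equation}
If (\ref{step}) fails for $(x,i)$, then $x+\beta_i$ has no other representation
as an element of $X+\supp P_a$, and so it lies in $\supp(zP_a)$. Each element
of $X$ that is not $a$-good thus contributes more than $h/2$ residues of its
own to $w(z)$. Since $w(z)<2tW\le6th$, there are fewer than $12t$ such
elements, for each $a$.

In particular some $x\in X$ is $2$-good. It gives at least $h/2$ elements
$x'=x+\beta_i-\beta_{i'}$ of $X$ with $i\ne i'$ in $I_2$, and these are
distinct by (\ref{sidon}). At least $h/2-12t\ge12t$ of them are $3$-good. Each
of those gives at least $h/2$ elements
\[
 x+\beta_i-\beta_{i'}+\beta_l-\beta_{l'}\in X,\qquad l\ne l'\text{ in }I_3.
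\]
Because $I_2$ and $I_3$ are disjoint, (\ref{sidon}) with $g=4$ shows that
different quadruples $(i,i',l,l')$ give different elements. Hence
$w(z)\ge j\ge6th\ge2tW$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $\Gamma$ and $t$, form $s$ and $P_1,\dots,P_4$ as above. Let $\ell\ge4$
be minimal with $R=Q^\ell-1\ge(4sQ)^2$. Both $s$ and $R$ are bounded by a
polynomial in $n$. The polynomial $f$ of Lemma~\ref{enumerator} has degree
$O(s^3)$, and $\log q=O(s\log s)$. So all coefficients of $f$ can be written
down in time polynomial in $n$.

From $|V_f|$ and (\ref{identity}) we compute the rational number
\[
 \Lambda=\sum_{z\in K}(-R)^{w_0-w(z)}.
\]
By Lemma~\ref{weights}(i), the terms with $|\supp z|<t$ are integers divisible
by $R^t$. The terms with $|\supp z|=t$ and $w(z)=w_0$ add up to
\[
 N=2s(Q-1)\kappa_t(\Gamma).
\]
At most $(sQ)^j$ elements of $K$ have support of size $j$. Hence $0\le N<R^t$,
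and by Lemma~\ref{weights}(ii) and (iii) the remaining terms have total
absolute value at most
\[
 \sum_{j\ge t}(sQ)^jR^{-j/2}\le\sum_{j\ge4}4^{-j}<\frac12 .
\]
Thus $N$ is the least nonnegative residue modulo $R^t$ of the integer nearest
to $\Lambda$. This determines $\kappa_t(\Gamma)$ in polynomial time.
\end{proof}

{\bf Remark}. Since $|V_f|\ge q/d$ for nonconstant $f$, random sampling
estimates $|V_f|$ to relative error $\varepsilon$ in time polynomial in $d$,
$\log q$ and $1/\varepsilon$. The hardness therefore lies in the exact value.
Our fields have large degree over $\F_p$, and the proof says nothing about
prime fields.

\section{Moments of plane curves}\label{moments}

We keep $p$ fixed, and turn to the numbers $M_k(F)$ defined in the
introduction.

\begin{theorem}\label{moment}
Fix a prime $p$. The problem of computing $M_k(F)$, given a field $\fq$ of
characteristic $p$, a dense polynomial $F\in\fq[x,z]$ and an integer $k$ in
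unary, is $\sP$-complete under deterministic polynomial time reductions.
\end{theorem}

We reduce from counting the zeros of a cubic form over $\F_p$. The hardness of
counting zeros of cubic polynomials is due to Ehrenfeucht and Karpinski
\cite{EK}; we include a short argument for forms. A cubic form in $m$ variables
is the trace of a polynomial on $\F_{p^m}$, but that polynomial has exponential
degree. The next lemma produces the required powers of Frobenius from two
equations of degree $p$ over an extension field.

\begin{lemma}\label{cubic}
Let $T$ be a nonzero cubic form in $m$ variables over $\F_p$, let $Z$ be the
number of its zeros in $\F_p^m$, and put $q=p^m$. In time polynomial in $m$ one
can construct an integer $k=O(m^2)$ and a polynomial $F\in\fq[x,z]$ of degree
$O(m^2)$ such that
\[
 M_k(F)=kp+kp^3(Z-1).
\]
\end{lemma}

\begin{proof}
Identify $\F_p^m$ with $\fq$. Every $\F_p$-linear form on $\fq$ is of the shape
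$\Tr_{\fq/\F_p}(ax)$. Expanding products of three such forms, we compute
$\theta_{ij}\in\fq$, not all zero, with
\begin{equation}\label{form}
 T(x)=\Tr_{\fq/\F_p}\Bigl(\sum_{0\le i,j<m}\theta_{ij}\,x^{1+p^i+p^j}\Bigr).
\end{equation}
(If $T$ vanishes identically on $\F_p^m$ and all $\theta_{ij}$ come out as
zero, the choice of $\theta$ below still applies.)

The integers $m$, $m+1$ and $2m+1$ are pairwise coprime. Let $E$ be the field
of degree $m(m+1)(2m+1)$ over $\F_p$, so that
$E=\fq\otimes\F_{p^{m+1}}\otimes\F_{p^{2m+1}}$. Let $\eta_1$ and $\eta_2$
generate normal bases of $\F_{p^{m+1}}$ and $\F_{p^{2m+1}}$ over $\F_p$. In a
normal basis, every coordinate of $1$ is nonzero. So for $a=1,2$ the elements
$1,\eta_a,\eta_a^p,\dots,\eta_a^{p^{m-1}}$ are linearly independent over
$\F_p$. Hence the $(m+1)^2$ elements
\begin{equation}\label{independent}
 1,\qquad\eta_1^{p^i},\qquad\eta_2^{p^j},\qquad\eta_1^{p^i}\eta_2^{p^j}
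 \qquad(0\le i,j<m)
\end{equation}
are linearly independent over $\fq$. They do not span $E$. By linear algebra we
can therefore find a nonzero $\theta\in E$ such that the functional
$y\mapsto\Tr_{E/\fq}(\theta y)$ sends $\eta_1^{p^i}\eta_2^{p^j}$ to
$\theta_{ij}$ and vanishes on the other elements in (\ref{independent}).

Define
\[
 G(x,z)=\prod_{y_1,y_2}(z^p-z-\theta xy_1y_2),
\]
where $y_a$ runs over the $p$ roots of
\begin{equation}\label{AS}
 y_a^p-y_a=(\eta_a^q-\eta_a)x .
\end{equation}
The product is symmetric in each set of roots. Thus $G\in E[x,z]$, its degree
is bounded in terms of $p$, and it can be computed by taking two resultants.

Fix $x\in\fq$ and put $\lambda_a=\sum_{i=0}^{m-1}(\eta_ax)^{p^i}$. Since
$x^q=x$, the roots of (\ref{AS}) are $y_a=\lambda_a+c_a$ with $c_a\in\F_p$. By
(\ref{form}) and the choice of $\theta$, each of the $p^2$ pairs $(y_1,y_2)$
satisfies
\[
 \Tr_{E/\F_p}(\theta xy_1y_2)=T(x).
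\]
If $x\ne0$, then $1,\lambda_1,\lambda_2$ are linearly independent, so the $p^2$
elements $\theta xy_1y_2$ are distinct.

Let $E'$ be the extension of $E$ of degree $p+1$. For $y\in E$ we have
$\Tr_{E'/\F_p}(y)=\Tr_{E/\F_p}(y)$. Hence $z^p-z=y$ has a root in $E'$ if and
only if $\Tr_{E/\F_p}(y)=0$, and then all its $p$ roots lie in $E$. It follows
that the set $Y_x$ of roots of $G(x,z)$ in $E'$ is contained in $E$, and that
\begin{equation}\label{fibre}
 |Y_x|=\begin{cases}
  p&\text{if } x=0,\\
  p^3&\text{if } x\ne0\text{ and }T(x)=0,\\
  0&\text{if } T(x)\ne0.
 \end{cases}
\end{equation}

It remains to descend to $\fq$. Put $k=[E':\fq]=(p+1)(m+1)(2m+1)$, let $\tau$
generate a normal basis of $E'$ over $\fq$, and define
\[
 F(x,z)=\prod_{\sigma\in\Gal(E'/\fq)}G^\sigma\bigl(x,\,z-\sigma(\tau)\bigr),
\]
where $\sigma$ acts on the coefficients of $G$. This polynomial lies in
$\fq[x,z]$, has degree $O(k)$, and can be expanded in polynomial time. For
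$x\in\fq$, the roots in $E'$ of the factor indexed by $\sigma$ form the set
$\sigma(\tau)+\sigma(Y_x)\subset\sigma(\tau)+E$.

The $k$ cosets $\sigma(\tau)+E$ are distinct. Indeed, the number of nonzero
coordinates of an element of $E$ in the normal basis is a multiple of
$[E':E]\ge3$, whereas $\sigma(\tau)-\sigma'(\tau)$ has exactly two when
$\sigma\ne\sigma'$. Therefore $M_k(F)=k\sum_{x\in\fq}|Y_x|$, and the lemma
follows from (\ref{fibre}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moment}]
The problem is in $\sP$ because $k$ is given in unary. For hardness, let
$\Gamma$ be a graph on the vertices $1,\dots,n$; we may assume that it is not
complete. Put $g=n+1$ and consider the cubic form
\[
 T=\sum_{\substack{u<v\\ u,v\text{ not adjacent}}}\ \sum_{i,j=1}^{g}
 y_{uvij}\,x_{ui}\,x_{vj}.
\]
Let $m'$ be the number of variables $y_{uvij}$, so that there are $m=ng+m'$
variables in all. Fix the values of the $x_{vi}$. If the vertices $v$ with
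$(x_{v1},\dots,x_{vg})\ne0$ form a clique, then $T$ vanishes for all $p^{m'}$
values of the remaining variables. Otherwise it vanishes for $p^{m'-1}$ of
them. Hence the number of zeros of $T$ is
\[
 Z=p^{m-1}+(p-1)p^{m'-1}\sum_{t=0}^{n}\kappa_t(\Gamma)(p^g-1)^t .
\]
By Lemma~\ref{cubic}, one moment determines $Z$. Since
$\kappa_t(\Gamma)\le2^n<p^g-1$, the numbers $\kappa_t(\Gamma)$ are the digits
of the last sum in base $p^g-1$.
\end{proof}

{\bf Remark}. The curve in Lemma~\ref{cubic} is a union of conjugate curves
whose degrees are bounded in terms of $p$. The difficulty comes from requiring
the two coordinates to lie in different fields.

\end{document}
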